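\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Nor}{\mathsf{N}}
\newcommand{\dw}{\mathsf{Dikin\ walk}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\polylog}{polylog}

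\title{A fixed-point proof of $d^{2}$-mixing for Dikin walks on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dikin walk samples from a polytope in $\R^d$ by Gaussian steps adapted to a local metric. In July 2026, Kook proved that the walk with a scaled Lee--Sidford metric mixes in $\Otilde(d^{2.25})$ iterations in $\chi^2$-divergence, for every exponential target. Chen and Kook, and separately Lu, have since lowered the exponent to $2$. These proofs estimate second or higher derivatives of the metric along the proposed step.

We give a short proof of both bounds that looks only at the two ends of the step. We linearize the equation defining the metric at the current point, and solve the equation at the proposal by Brouwer's theorem in a small cube. This single perturbation lemma controls both the Metropolis filter and the distance between nearby proposals. The proof needs no self-concordance property, no higher-order calculus of Lewis weights, and no Wiener chaos.
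\end{abstract}

\section{Introduction}

This paper concerns sampling from a polytope that is given by its inequalities. Throughout, $\K=\{x\in\R^d:Ax\ge b\}$ is bounded and full-dimensional, and $A\in\R^{m\times d}$ has nonzero rows $a_1,\dots,a_m$. In particular, $A$ has full column rank and $m\ge2$. The target is an exponential distribution $\D\pi(x)\propto e^{-\theta^\T x}\,\mathbf 1_\K(x)\,\D x$, where $\theta\in\R^d$ is arbitrary. The case $\theta=0$ is uniform sampling.

\paragraph{The Dikin walk.}
Fix a radius $r>0$ and a local metric $g$, which assigns a positive-definite matrix to each $x\in\inter\K$. Write $\gamma_x$ for the Gaussian $\Nor(x,\frac{r^2}{d}\,g(x)^{-1})$ and for its density. From $x$, the lazy $\dw$ does nothing with probability $1/2$, and otherwise proceeds as follows.
\begin{enumerate}
\item Draw $y\sim\gamma_x$.
\item If $y\in\inter\K$, move to $y$ with probability $\min\bigl\{1,\frac{\pi(y)\,\gamma_y(x)}{\pi(x)\,\gamma_x(y)}\bigr\}$. In all other cases, stay at $x$.
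\end{enumerate}
This chain is reversible with respect to $\pi$. We denote its law after $n$ steps by $\pi_n$.

\paragraph{Toward dimension-square mixing.}
Kannan and Narayanan \cite{KN12} introduced the walk with the Hessian of the logarithmic barrier as its metric, and proved a warm-start bound of order $md$; see also \cite{SV16}. Reweighting the constraints removes the polynomial dependence on $m$. Chen, Dwivedi, Wainwright, and Yu \cite{CDWY18} obtained $\Otilde(d^{2.5})$ in this way and conjectured $\Otilde(d^2)$. Laddha, Lee, and Vempala \cite{LLV20} studied the Lee--Sidford (LS) metric $g_0$, which is built from the $\ell_p$-Lewis weights \cite{Lew78,CP15,LS19} and is recalled in \S\ref{subsec:ls}. Kook and Vempala \cite{KV24} reduced mixing to a list of self-concordance conditions on the metric. For the LS metric the difficult one is \emph{average self-concordance}, which asks that $g(x)$ and $g(y)$ assign nearly the same length to the random step $y-x$.

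\paragraph{Earlier proofs.}
Kook \cite{Koo26} verified this condition after scaling $g_0$ by $\Otilde(d^{1/4})$, which gives $\Otilde(d^{2.25})$ mixing in $\chi^2$. That proof uses a fourth-order expansion along the step, a moving-frame calculus for the Lewis weights, and Wiener-chaos estimates. Lu \cite{Lu26} extended these estimates to all orders and reached $\Otilde(d^2)$.

The work closest to ours is that of Chen and Kook \cite{CK26}, who gave two proofs of $\Otilde(d^2)$ mixing. The first controls the filter on most of $\K$ and yields a total-variation bound, so it does not give the $\chi^2$ theorem of \cite{Koo26}. The second yields $\chi^2$-contraction from five conditions: strong self-concordance, lower-trace self-concordance, symmetry, a mixed-trace bound, and a bootstrap condition that controls the second derivative of the metric along the step through Gr\"onwall's inequality. They also report a concurrent $d^2$ claim by Song and Zhang, whose manuscript we have not seen.

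\subsection{Results}

We prove one contraction estimate, valid for every $p\ge2$ and every sufficiently large scaling. Logarithms are natural.

\begin{thm}[Contraction in $\chi^2$]\label{thm:main}
Let $p\ge2$, let $g_0$ be the LS metric \eqref{eq:LS}, and set $\nu:=d\,(m/d)^{2/p}$. Suppose that $r>0$ and $L\ge400\,r^2p^{10}\log m$. For every exponential target $\pi$, every initial law $\pi_0$, and every $n\ge0$, the lazy $\dw$ with metric $g=Lg_0$ and radius $r$ satisfies
\[
\chi^2(\pi_n\mmid\pi)\le\exp\Bigl(-\frac{c\,r^2n}{Ld\nu}\Bigr)\,\chi^2(\pi_0\mmid\pi)\,,\qquad c:=10^{-8}\,.
\]
\end{thm}

In the standard setting of the LS metric, both $p$ and $m^{1/p}$ are at most $\polylog m$; for example, $p=2+2\log m$. Then $\nu=\Otilde(d)$, and two choices of $L$ give the bounds discussed above.

\begin{cor}[Sampling from a warm start]\label{cor:warm}
Take $p$ as in the standard setting, and let $r\in(0,1]$ be a constant. For $\varepsilon>0$, we have $\chi^2(\pi_n\mmid\pi)\le\varepsilon$ after
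\begin{enumerate}
\item[(i)] $O\bigl(d^{2.25}\polylog m\,\log\frac{\chi^2(\pi_0\mmid\pi)}{\varepsilon}\bigr)$ iterations, if $L=400\,d^{1/4}p^{10}\log m$;
\item[(ii)] $O\bigl(d^{2}\polylog m\,\log\frac{\chi^2(\pi_0\mmid\pi)}{\varepsilon}\bigr)$ iterations, if $L=400\,p^{10}\log m$.
\end{enumerate}
Both bounds persist when $L$ is multiplied by a further polylogarithmic factor.
\end{cor}

Part (i) is the main theorem of \cite{Koo26} (Theorem 1.1 there). Part (ii) is the stronger bound of \cite{CK26,Lu26}. Our contribution is the proof.

\subsection{Technical overview}

We suppress factors of $p$ and $\log m$ here. Normalize so that the current point is $0$ and $g_0(0)=I$. The proposal is $u=\eta h$ with $h\sim\Nor(0,I)$, and we want to allow $\eta\approx d^{-1/2}$.

\paragraph{(1) The metric at the proposal.}
We look for $g_0(u)$ by multiplying the $i$-th rank-one term of $g_0(0)$ by $1+f_i$. The equation that defines the metric then reads
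\[
f=Ju+R\,\xi(f)\,,
\]
where $J$ and $R$ are fixed matrices and $\xi$ is quadratically small in every coordinate. Although $u$ has length about $\eta\sqrt d$, each coordinate of $Ju$ and each relative change in slack is a Gaussian of size $\delta\approx\eta$. Hence, on the cube $\norm f_\infty\le2\delta$, the error $\xi(f)$ has coordinates of order $\delta^2$. Applying $R$ costs at most $\sqrt d$ in the sup norm, and we can afford this because $\sqrt d\,\delta^2\lesssim\delta$. So the right-hand side maps the cube into itself. Brouwer's theorem gives a solution, and uniqueness of the Lewis weights identifies it with $g_0(u)$.

\paragraph{(2) The Metropolis filter.}
Up to $O(d\delta^2)$, the logarithm of the proposal ratio is linear in $f$. It is the inner product of $f$ with a vector of norm about $\sqrt d$, in the space $\ell_2(w)$ given by the Lewis weights. In this space $R$ is a contraction, so $f$ is within $\sqrt d\,\delta^2$ of $Ju$. Replacing $f$ by $Ju$ therefore costs another $O(d\delta^2)$, by Cauchy--Schwarz. What remains is $\eta$ times one cubic Gaussian polynomial of size $\sqrt d$. All these terms are $O(1)$ when $\eta\approx d^{-1/2}$.

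\paragraph{Sources of the ingredients.}
The equation for the metric and its convex formulation go back to \cite{Lew78,CP15}. In different notation, $J$ is the first-derivative formula of \cite[Lemma~24]{LS19} at the base point, and the use of the sup norm together with $\ell_2(w)$ follows \cite[Lemma~34]{LS19}. Closing an estimate on itself at scale $d^{-1/2}$ is also the principle of the bootstrap in \cite{CK26}. The bound on the cubic polynomial through the Poincar\'e inequality follows \cite{Koo26}. The conductance argument is standard \cite{LS93,KN12,LLV20}, and the half-space step that handles the exponential tilt appears in \cite{Lu26}. What we add is Lemma~\ref{lem:fixed}, which replaces all the estimates along the path.

\subsection{Discussion}

Every statement about Lewis weights that we use is proved below. From outside we take cross-ratio isoperimetry and Cheeger's inequality, both stated in \S\ref{subsec:framework}, and three textbook facts: Brouwer's theorem, the Gaussian Poincar\'e inequality, and Pinsker's inequality. For $p=2$ the metric is the Hessian of the logarithmic barrier, and Theorem~\ref{thm:main} gives an $O(md\log m)$ bound for that walk as well. We have not optimized the constants or the power of $p$. We do not treat cold starts, or the other metrics and convex bodies covered by \cite{CK26}.

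\section{Preliminaries}

We write $\norm\cdot$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\norm v_G^2:=v^\T Gv$.

\subsection{A mixing framework}\label{subsec:framework}

For distinct $x,y\in\inter\K$, let $z,z'$ be the ends of the chord through them, in the order $z,x,y,z'$. Their cross-ratio distance is
\[
d_\K(x,y):=\frac{\norm{x-y}\,\norm{z-z'}}{\norm{z-x}\,\norm{y-z'}}\,.
\]
We use two classical results.
\begin{itemize}
\item \emph{Isoperimetry} \cite[Theorem~2.5]{LV07}. Let $\pi$ be log-concave with support $\K$, and let $S_1,S_2,S_3$ be a measurable partition of $\K$. If $d_\K\ge\Delta$ on $S_1\times S_2$, then $\pi(S_3)\ge\Delta\,\pi(S_1)\,\pi(S_2)$.
\item \emph{Cheeger's inequality} \cite{LS93}. Let $P$ be a lazy Markov kernel that is reversible with respect to $\pi$. Suppose that $\int_SP_x(S^c)\,\D\pi(x)\ge\Phi\,\pi(S)$ whenever $\pi(S)\le1/2$. Then $P$ has norm at most $1-\Phi^2/2$ on the mean-zero functions in $L^2(\pi)$. Consequently, $\chi^2(\pi_n\mmid\pi)\le e^{-n\Phi^2}\chi^2(\pi_0\mmid\pi)$.
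\end{itemize}
They reduce mixing to two properties of the proposals. For $x\in\inter\K$, define
\[
\mathcal A_x:=\bigl\{y\in\inter\K:\gamma_y(x)\ge\tfrac12\,\gamma_x(y)\bigr\}\,.
\]

\begin{lem}[Mixing of the $\dw$]\label{lem:mixing}
Let $0<\Delta\le1$. Suppose that for all $x,x'\in\inter\K$ we have $\gamma_x(\mathcal A_x)\ge9/10$, and $\dtv(\gamma_x,\gamma_{x'})\le1/10$ whenever $d_\K(x,x')\le\Delta$. Then $\chi^2(\pi_n\mmid\pi)\le e^{-n(\Delta/640)^2}\chi^2(\pi_0\mmid\pi)$.
\end{lem}

\begin{proof}
Let $P$ be the kernel of the lazy walk, and let $d_\K(x,x')\le\Delta$. By symmetry, assume $\theta^\T x\le\theta^\T x'$. The set $V:=\{y:\theta^\T y\le\theta^\T x\}$ has $\gamma_x(V)\ge1/2$. A proposal in $B:=V\cap\mathcal A_x\cap\mathcal A_{x'}$ is accepted with probability at least $1/2$, both from $x$ and from $x'$. Thus $P_x$ and $P_{x'}$ both dominate the density $\frac14\min\{\gamma_x,\gamma_{x'}\}$ on $B$. Moreover,
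\[
\int_B\min\{\gamma_x,\gamma_{x'}\}\ge\gamma_x(V)-\dtv(\gamma_x,\gamma_{x'})-\gamma_x(\mathcal A_x^c)-\gamma_{x'}(\mathcal A_{x'}^c)\ge\frac15\,.
\]
It follows that $P_x(S^c)+P_{x'}(S)\ge1/20$ for every measurable $S$.

Now fix $S$ with $\pi(S)\le1/2$. Let $S_1$ consist of the interior points $x\in S$ with $P_x(S^c)<1/40$, let $S_2$ consist of the interior points $x\in S^c$ with $P_x(S)<1/40$, and let $S_3$ be the rest of $\K$. By the previous paragraph, $d_\K>\Delta$ on $S_1\times S_2$. If $\pi(S_3)<\pi(S)/2$, then $\pi(S_1)\ge\pi(S)/2$ and $\pi(S_2)\ge1/4$, so isoperimetry gives $\pi(S_3)\ge\Delta\,\pi(S)/8$. This last bound is trivial if $\pi(S_3)\ge\pi(S)/2$. By reversibility,
\[
2\int_SP_x(S^c)\,\D\pi=\int_SP_x(S^c)\,\D\pi+\int_{S^c}P_x(S)\,\D\pi\ge\frac{\pi(S_3)}{40}\ge\frac{\Delta\,\pi(S)}{320}\,.
\]
Apply Cheeger's inequality with $\Phi=\Delta/640$.
\end{proof}

\subsection{The Lee--Sidford metric}\label{subsec:ls}

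Fix $p\ge2$ and put $q:=p/2-1\ge0$. For $x\in\inter\K$, let $A_x$ be the matrix with rows $a_{x,i}:=a_i/(a_i^\T x-b_i)$. The $\ell_p$-Lewis weights $w_x\in\R_{>0}^m$ are defined by the requirement that they equal the leverage scores of $W_x^{1/2-1/p}A_x$, where $W_x:=\Diag w_x$. The LS metric $g_0$ and this requirement can be written together as
\begin{equation}\label{eq:LS}
g_0(x):=A_x^\T W_x^{1-2/p}A_x\,,\qquad w_{x,i}^{2/p}=a_{x,i}^\T\,g_0(x)^{-1}a_{x,i}\,.
\end{equation}
Leverage scores are the diagonal entries of an orthogonal projection of rank $d$. Hence $w_{x,i}\le1$ and $\sum_iw_{x,i}=d$.

\begin{lem}[Lewis equation]\label{lem:lewis}
The Lewis weights exist and are unique, and $g_0(x)$ is the only positive-definite solution $G$ of
\begin{equation}\label{eq:lewis}
G=\sum_{i}\bigl(a_{x,i}^\T G^{-1}a_{x,i}\bigr)^q\,a_{x,i}a_{x,i}^\T\,.
\end{equation}
\end{lem}

\begin{proof}
Eliminating $w_x$ from \eqref{eq:LS} gives \eqref{eq:lewis}, and the substitution is reversible. Equation \eqref{eq:lewis} says that $G^{-1}$ is a critical point of $M\mapsto\frac2p\sum_i(a_{x,i}^\T Ma_{x,i})^{p/2}-\log\det M$ on the positive-definite cone. This function is strictly convex. It tends to $+\infty$ at the boundary of the cone and, since the rows span $\R^d$, at infinity. So it has exactly one critical point.
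\end{proof}

\begin{lem}[Comparison with the cross-ratio]\label{lem:cross}
For $x,y\in\inter\K$, we have $\norm{y-x}_{g_0(x)}\le\sqrt\nu\,d_\K(x,y)$.
\end{lem}

\begin{proof}
Let $x\ne y$, and set $\lambda:=\min\{\norm{x-z},\norm{x-z'}\}/\norm{x-y}$, where $z,z'$ are the ends of the chord. The definition of $d_\K$ gives $d_\K(x,y)\ge1/\lambda$. Both points $x\pm\lambda(y-x)$ lie in $\K$, so $\norm{A_x(y-x)}_\infty\le1/\lambda$. Therefore $\norm{y-x}_{g_0(x)}^2\le d_\K(x,y)^2\sum_iw_{x,i}^{1-2/p}$. By H\"older's inequality, the sum is at most $d^{1-2/p}m^{2/p}=\nu$.
\end{proof}

\section{Proposal estimates for the LS metric}

With $g=Lg_0$ and $\eta:=r/\sqrt{Ld}$, the proposal is $\gamma_x=\Nor(x,\eta^2g_0(x)^{-1})$. The following proposition supplies the two hypotheses of Lemma~\ref{lem:mixing}.

\begin{prop}\label{prop:main}
Suppose that $\eta\le(20\,p^5\sqrt{d\log m})^{-1}$. Then for all $x,x'\in\inter\K$,
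\begin{enumerate}
\item[(a)] $\gamma_x(\mathcal A_x)\ge9/10$;
\item[(b)] $\dtv(\gamma_x,\gamma_{x'})\le1/10$ whenever $\norm{x'-x}_{g_0(x)}\le\eta/10$.
\end{enumerate}
\end{prop}

\subsection{Linear algebra at the base point}

Both claims are unchanged by affine changes of coordinates, and by multiplying an inequality of $\K$ by a positive number. We may thus assume that $x=0$, $g_0(0)=I$, and $\K=\{u:1+a_i^\T u\ge0\text{ for all }i\}$. Write $w$ for the Lewis weights at $0$. By \eqref{eq:LS}, we have $a_i=w_i^{1/p}k_i$ with unit vectors $k_i$, and
\begin{equation}\label{eq:iso}
\sum_iw_i\,k_ik_i^\T=I\,.
\end{equation}
Give $\R^m$ the inner product $\inner{f,f'}_w:=\sum_iw_if_if_i'$, whose norm satisfies $\norm f_w\le\sqrt d\,\norm f_\infty$. For $f\in\R^m$, define
\[
H_f:=\sum_iw_if_i\,k_ik_i^\T\,,\qquad(Qf)_i:=k_i^\T H_fk_i\,.
\]
By \eqref{eq:iso}, $\norm{H_f}\le\norm f_\infty$. Since $\inner{f,Qf'}_w=\tr(H_fH_{f'})$, the operator $Q$ is self-adjoint and positive semidefinite for $\inner{\cdot,\cdot}_w$. We can therefore set
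\[
R:=(I+qQ)^{-1}\,,\qquad J:=-pRA\,,\qquad\delta(u):=\max\{\norm{Au}_\infty,\norm{Ju}_\infty\}\,.
\]

\begin{lem}\label{lem:linear}
For $f\in\R^m$ and $u\in\R^d$,
\[
\norm{Rf}_w\le\norm f_w\,,\qquad\norm{Rf}_\infty\le\norm f_\infty+q\norm f_w\,,\qquad\norm{Ju}_w\le p\norm u\,,\qquad\delta(u)\le\tfrac12\,p^2\norm u\,.
\]
\end{lem}

\begin{proof}
The first bound holds because $Q$ is positive semidefinite. By Cauchy--Schwarz and \eqref{eq:iso},
\[
|(Qf)_i|=\Bigl|\sum_jw_jf_j\,(k_i^\T k_j)^2\Bigr|\le\norm f_w\Bigl(\sum_jw_j\,(k_i^\T k_j)^4\Bigr)^{1/2}\le\norm f_w\,.
\]
Together with $Rf=f-qQRf$, this gives the second bound. Finally, $|a_i^\T u|\le|k_i^\T u|$, so $\norm{Au}_\infty$ and $\norm{Au}_w$ are both at most $\norm u$. The last two bounds now follow from the first two and $1+q=p/2$.
\end{proof}

\subsection{The fixed-point bound}

\begin{lem}[Perturbation of the LS metric]\label{lem:fixed}
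Let $u\in\R^d$, and suppose that $\delta:=\delta(u)\le(10\,p^3\sqrt d)^{-1}$. Then $u\in\inter\K$, and there is $f\in\R^m$ such that
\[
g_0(u)=I+H_f\,,\qquad\norm f_\infty\le2\delta\,,\qquad\norm{f-Ju}_w\le14\,p^2\sqrt d\,\delta^2\,.
\]
\end{lem}

\begin{proof}
We have $\norm{Au}_\infty\le\delta\le1/80$, so $u\in\inter\K$. For $f$ in the cube $\mathcal C:=\{f:\norm f_\infty\le2\delta\}$, the matrix $I+H_f$ is positive definite. Define
\[
\phi_i(f):=(1+a_i^\T u)^{-p}\,\bigl(k_i^\T(I+H_f)^{-1}k_i\bigr)^q\,.
\]
Since $a_{u,i}=w_i^{1/p}k_i/(1+a_i^\T u)$ and $2q+2=p$, the Lewis equation \eqref{eq:lewis} at the point $u$, for $G=I+H_f$, reads
\[
\sum_iw_i\,(1+f_i)\,k_ik_i^\T=\sum_iw_i\,\phi_i(f)\,k_ik_i^\T\,.
\]
By Lemma~\ref{lem:lewis}, any $f\in\mathcal C$ with $\mathbf 1+f=\phi(f)$ thus satisfies $g_0(u)=I+H_f$. Separate the linear part of $\phi$ by writing
\[
\phi(f)=\mathbf 1-pAu-qQf+\xi(f)\,.
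\]
The equation $\mathbf 1+f=\phi(f)$ becomes $(I+qQ)f=-pAu+\xi(f)$, that is,
\begin{equation}\label{eq:fixed}
f=Ju+R\,\xi(f)\,.
\end{equation}

We bound $\xi$ on $\mathcal C$, one coordinate at a time. We have $|(Qf)_i|\le\norm{H_f}\le2\delta$. The identity $(I+H)^{-1}=I-H+H^2(I+H)^{-1}$ shows that $k_i^\T(I+H_f)^{-1}k_i$ is within $5\delta^2$ of $1-(Qf)_i$, and hence within $3\delta$ of $1$. Since $|\log(1+t)-t|\le t^2$ for $|t|\le1/2$,
\[
\bigl|\log\phi_i(f)+p\,a_i^\T u+q\,(Qf)_i\bigr|\le p\delta^2+q\,(5\delta^2+9\delta^2)\le8p\delta^2\,.
\]
In particular, $|\log\phi_i(f)|\le3p\delta\le1$. Since $|e^t-1-t|\le t^2$ for $|t|\le1$, we obtain
\[
\norm{\xi(f)}_\infty\le8p\delta^2+9p^2\delta^2\le14\,p^2\delta^2\,.
\]
Lemma~\ref{lem:linear} now gives, for every $f\in\mathcal C$,
\[
\norm{R\,\xi(f)}_w\le14\,p^2\sqrt d\,\delta^2\,,\qquad\norm{R\,\xi(f)}_\infty\le(1+q\sqrt d)\cdot14\,p^2\delta^2\le7\,p^3\sqrt d\,\delta^2\le\delta\,.
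\]
As $\norm{Ju}_\infty\le\delta$, the right-hand side of \eqref{eq:fixed} is a continuous map from $\mathcal C$ to itself. By Brouwer's theorem it has a fixed point, and this point has all the stated properties.
\end{proof}

The lemma shows in passing that $g_0$ is continuous. Also, the $d$ eigenvalues of $H_f$ lie in $[-2\delta,2\delta]$, so
\begin{equation}\label{eq:logdet}
\tr H_f-\log\det(I+H_f)\le4d\delta^2\le\frac1{1600}\,.
\end{equation}

\subsection{The cubic Gaussian polynomial}

For $h\sim\Nor(0,I)$, define $Y\in\R^m$ by $Y_i:=(k_i^\T h)^2-1$, and let $T(h):=\inner{Jh,Y}_w$.

\begin{lem}\label{lem:gauss}
With probability at least $9/10$,
\[
\delta(h)\le2p^2\sqrt{\log m}\,,\qquad\norm Y_w\le8\sqrt d\,,\qquad|T(h)|\le30\,p\sqrt d\,.
\]
\end{lem}

\begin{proof}
We show that each bound fails with probability at most $1/32$. By Lemma~\ref{lem:linear}, $\delta(h)$ is the largest absolute value among $2m$ centered Gaussians with standard deviations at most $p^2/2$. So the first bound fails with probability at most $4m\cdot m^{-8}\le1/32$. The second follows from Markov's inequality and $\E\norm Y_w^2=2d$.

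For the third, let $v$ be a unit vector. By Cauchy--Schwarz, Lemma~\ref{lem:linear}, and \eqref{eq:iso},
\[
v^\T\nabla T=\inner{Jv,Y}_w+2\sum_iw_i\,(Jh)_i\,(k_i^\T h)\,(k_i^\T v)\le p\,\norm Y_w+2\,\Bigl(\sum_iw_i\,(Jh)_i^2\,(k_i^\T h)^2\Bigr)^{1/2}\,.
\]
Any two centered Gaussians satisfy $\E[X^2Z^2]\le3\,\E X^2\,\E Z^2$, so the last sum has mean at most $3\,\E\norm{Jh}_w^2\le3p^2d$. The polynomial $T$ is odd, and hence $\E T=0$. The Gaussian Poincar\'e inequality gives
\[
\E T^2\le\E\norm{\nabla T}^2\le2p^2\cdot2d+8\cdot3p^2d=28\,p^2d\,.
\]
By Chebyshev's inequality, the third bound fails with probability at most $28/900<1/32$.
\end{proof}

\subsection{Proof of the main claims}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
(a) The proposal is $u=\eta h$. On the event of Lemma~\ref{lem:gauss}, we have $\delta:=\delta(u)=\eta\,\delta(h)\le(10\,p^3\sqrt d)^{-1}$. Lemma~\ref{lem:fixed} then shows that $u\in\inter\K$ and provides $f$. Using $h^\T H_fh-\tr H_f=\inner{f,Y}_w$, then \eqref{eq:logdet} and Cauchy--Schwarz, we find
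\begin{align*}
2\log\frac{\gamma_0(u)}{\gamma_u(0)}&=h^\T H_fh-\log\det(I+H_f)\le\inner{f,Y}_w+4d\delta^2\\
&\le\eta\,T(h)+\norm{f-Ju}_w\,\norm Y_w+4d\delta^2\\
&\le30\,p\sqrt d\,\eta+112\,p^2d\delta^2+4d\delta^2\le1\,.
\end{align*}
In the last step, each of the three terms is less than $1/8$ because $p,m\ge2$. Thus $\gamma_u(0)\ge e^{-1/2}\gamma_0(u)\ge\frac12\gamma_0(u)$, and $u\in\mathcal A_0$.

(b) In our coordinates, $x'=u$ with $\norm u\le\eta/10$. Lemma~\ref{lem:linear} gives $\delta(u)\le p^2\eta/20\le(10\,p^3\sqrt d)^{-1}$, so Lemma~\ref{lem:fixed} applies again. By the formula for the relative entropy of two Gaussians and \eqref{eq:logdet},
\[
2\,\mathsf{KL}(\gamma_0\mmid\gamma_u)=\tr H_f-\log\det(I+H_f)+\frac{u^\T(I+H_f)\,u}{\eta^2}\le\frac1{1600}+\frac2{100}\le\frac1{25}\,.
\]
Pinsker's inequality $\dtv\le\sqrt{\mathsf{KL}/2}$ gives $\dtv(\gamma_0,\gamma_u)\le1/10$.
\end{proof}

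\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:warm}]
The assumption on $L$ says exactly that $\eta=r/\sqrt{Ld}$ satisfies the hypothesis of Proposition~\ref{prop:main}. By that proposition and Lemma~\ref{lem:cross}, we may apply Lemma~\ref{lem:mixing} with $\Delta:=\eta/(10\sqrt\nu)\le1$. The resulting rate is
\[
\Bigl(\frac\Delta{640}\Bigr)^2=\frac{r^2}{6400^2\,Ld\nu}\ge\frac{c\,r^2}{Ld\nu}\,,
\]
which proves the theorem. Hence $\frac{Ld\nu}{cr^2}\log\frac{\chi^2(\pi_0\mmid\pi)}{\varepsilon}$ iterations suffice. Substituting $\nu\le d\polylog m$ and the two values of $L$ gives the corollary.
\end{proof}

\end{document}
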